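\documentclass[prd,nofootinbib,onecolumn,preprint,11pt]{revtex4-2}
\usepackage{amsmath,amsfonts}
\newcommand{\GN}{G_{\rm N}}
\newcommand{\dd}{\text{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Cherenkov Gravitational Radiation from Arbitrary Cosmic Strings and from Black Holes of Any Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A source that outruns sound in a radiation dominated universe produces a Cherenkov front in the spacetime curvature. Its Weyl part is known for an ultra-relativistic point mass and an ultra-relativistic straight string. We compute the complete tidal force and the fluid response at the front, for a point mass of any speed and for a Nambu-Goto string of any shape, treating the expansion exactly. The Ricci curvature is as large as the Weyl curvature. Once it is included, the front compresses test masses in every direction, four times more strongly along its normal than across it. The front of a point mass never focuses, and its coefficient stays finite through the sonic transition. A curved string produces steps and logarithmic spikes, whose amplitudes we give in closed form. Cusps are not enhanced over other supersonic points, and kinks give weaker, continuous signals. We also prove that every closed loop shorter than the Hubble radius has a supersonic part within a time of order its length.
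\end{abstract}

\maketitle

\section{Motivation}

Consider a spatially flat universe filled with a perfect fluid of equation-of-state $w=1/3$. In synchronous gauge its perturbed geometry is\footnote{Greek indices run from $0$ to $3$ and Latin ones from $1$ to $3$. Repeated Latin indices are summed with $\delta_{ij}$, and indices in parentheses are symmetrized with weight $1/2$. An overdot is an $\eta$ derivative, a hat marks a unit vector, $\delta[\cdot]$ is Dirac's delta function and $\Theta[\cdot]$ is the step function.}
\begin{align}
\dd s^2=a[\eta]^2\left(-\dd\eta^2+(\delta_{ij}+\chi_{ij})\dd x^i\dd x^j\right),\qquad a[\eta]=\eta/\eta_0 .
\end{align}
Let the perturbation be driven by a body whose stress tensor $T_{\mu\nu}$ is conserved on the background, and which couples to the fluid only through gravity. Chu and Liu \cite{CL20} showed that the linearized Weyl tensor $\delta_1C^i{}_{0j0}$ then contains a piece that travels at the sound speed $1/\sqrt3$. With $\cS\equiv T_{00}+T_{ll}$, $\vec R\equiv\vec x-\vec x'$ and $r\equiv\sqrt3R$, it is
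\begin{align}
\label{Weyl}
C_{ij}=-2\GN\int\dd\eta'\dd^3\vec x'\,\cS[\eta',\vec x']\,(\delta_{ij}-3\wh R_i\wh R_j)
\left\{\frac{\delta[\eta-\eta'-r]}{R\eta^2}+\frac{\eta^3-\eta'^3}{3R^3\eta^3\eta'}\Theta[\eta-\eta'-r]\right\}.
\end{align}
In \cite{CL21} they found the Cherenkov cone of a point mass and the Cherenkov wedge of a straight string, and evaluated the first term of eq.~\eqref{Weyl} for both in the ultra-relativistic limit. They concluded that the front stretches or compresses a pair of test masses according to its orientation. They left open the response of the fluid and the radiation from realistic strings, and they singled out cusps and kinks.

What does an observer feel when the source has a general shape and speed? We answer this within linear perturbation theory. The central result is eq.~\eqref{Main}, which gives the front emitted by any supersonic point of any string in terms of a $2\times2$ matrix of local worldsheet data. Together with its counterparts for kinks, eqs.~\eqref{Kink} and \eqref{Collision}, it shows that the ordering familiar from gravitational wave bursts fails for sound: ordinary smooth segments are as loud as cusps and louder than kinks. Eq.~\eqref{BH} gives the front of a point mass at any speed. We recover the Weyl amplitudes of \cite{CL21} as limits, but find that the stretching is absent from the full tidal force.

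Our starting equations have a long history. Sound in the radiation era can be reduced to the flat wave equation \cite{SW,GW}, and Green's functions for the fluid appear in \cite{VS90,BB}. The birth of a static straight string is treated in \cite{Mag,LS}. Comp\`ere and Hoque \cite{CH} have recently given the multipole expansion of the metric and fluid perturbations outside a localized source, for any expansion history. Wakes, drag and Cherenkov losses have been computed for uniformly moving particles on scales where the expansion is negligible \cite{Ost,Bar,MRW,Bern,Dong}. The flow past a straight string is studied in \cite{Ber}, and the sound from a string network is treated statistically in \cite{TSV}. To our knowledge, none of this work determines the front of a curved string. We borrow two ideas: the analysis of left- and right-movers by stationary points, used by Damour and Vilenkin \cite{DV} for gravitational wave bursts, and the link between stationary arrival times and step or logarithmic signals, which is familiar in lensing \cite{UG}.

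In \S\ref{General} we solve for the fluid and the acoustic tidal tensor of an arbitrary source. We apply the solution to black holes in \S\ref{Holes} and to strings in \S\ref{Strings}, and discuss the results in \S\ref{Discussion}. Appendix \ref{App} evaluates the integrals we need.

\section{Acoustic Tidal Forces: Generalities}
\label{General}

Test masses at fixed $\vec x$ fall freely. Two of them, with proper separation $\vec\xi$, have relative acceleration
\begin{align}
\label{Tidal}
-\frac1{a^2}\left(\frac{\delta_{ij}}{\eta^2}+\cE_{ij}\right)\xi^j,\qquad
\cE_{ij}\equiv-\frac{\partial_\eta(\eta K_{ij})}{2\eta},\qquad K_{ij}\equiv\dot\chi_{ij}.
\end{align}
The first term is the background deceleration. The second, $\cE_{ij}$, is the full first order tidal tensor, including its Ricci part.

{\bf Field Equations} \qquad Let $\Delta\equiv\delta\rho/\rho$ be the density contrast of the fluid, $U_i$ its velocity, and $q\equiv K_{ll}$. Since $8\pi\GN a^2\rho=3/\eta^2$, the Raychaudhuri, continuity and Euler equations are (see, e.g., \cite{MB})
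\begin{align}
\label{Fluid}
\partial_\eta(\eta q)=-\frac{6\Delta}{\eta}-8\pi\GN\eta\cS,\qquad
\dot\Delta+\frac43\partial_iU_i+\frac23q=0,\qquad
\dot U_i+\frac14\partial_i\Delta=0 .
\end{align}
With $\bar T_{ij}\equiv T_{ij}-\frac12\delta_{ij}(T_{ll}-T_{00})$, the $0i$ and $ij$ Einstein equations are
\begin{gather}
\partial_kK_{ki}=\partial_iq-\frac{8U_i}{\eta^2}+16\pi\GN T_{0i},\\
\dot K_{ij}+\frac{2K_{ij}+q\delta_{ij}}{\eta}+2\partial_k\partial_{(i}\chi_{j)k}-\nabla^2\chi_{ij}-\partial_i\partial_j\chi_{ll}=\frac{2\Delta}{\eta^2}\delta_{ij}+16\pi\GN\bar T_{ij}.
\end{gather}
Differentiate the second in time and insert the first. Defining $\cD f\equiv\partial_\eta(\dot f+2f/\eta)$, we get
\begin{align}
\label{Keq}
(\cD-\nabla^2)K_{ij}+\partial_i\partial_jq-\frac{16}{\eta^2}\partial_{(i}U_{j)}+\delta_{ij}\,\partial_\eta\!\left(\frac q\eta-\frac{2\Delta}{\eta^2}\right)
=16\pi\GN\left(\dot{\bar T}_{ij}-2\partial_{(i}T_{j)0}\right).
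\end{align}
Eqs.~\eqref{Fluid} and \eqref{Keq} form a linear evolution system for $(\Delta,U_i,q,K_{ij})$. Fix an initial time $\eta_{\rm i}>0$. Any solution is the sum of a retarded solution, driven by $T_{\mu\nu}\Theta[\eta-\eta_{\rm i}]$, and a source-free solution fixed by the initial data. The latter records how the body was formed, including the compensation required by the constraints \cite{VS90}. We now solve for the former.

{\bf Response of the Fluid} \qquad The last two of eqs.~\eqref{Fluid} give $\ddot\Delta-\frac13\nabla^2\Delta=-\frac23\dot q$. Hence $\psi\equiv\eta^{-2}\partial_\eta(\eta^2\Delta)$ obeys
\begin{align}
\ddot\psi-\frac13\nabla^2\psi=-\frac{2}{3\eta}\partial_\eta^2(\eta q)-\frac{4\dot\Delta}{\eta^2}+\frac{4\Delta}{\eta^3}=\frac{16\pi\GN}{3\eta}\partial_\eta(\eta\cS).
\end{align}
The retarded Green's function of the operator on the left is $3\delta[\eta-\eta'-r]/(4\pi R)$. Write each field as $f=4\GN\int\dd\eta'\dd^3\vec x'\,\cS\,G_f$, and abbreviate $\delta[\eta-\eta'-r]$ and $\Theta[\eta-\eta'-r]$ as $\delta$ and $\Theta$. Then $G_\psi=(\dot\delta+\delta/\eta')/R$, and one time integration gives
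\begin{align}
\label{GDelta}
G_\Delta=\frac{\delta}{R}+\frac{r^2-\eta'^2}{R\eta'\eta^2}\,\Theta .
\end{align}
The velocity is $U_i=\partial_i\varphi$ with $\dot\varphi=-\Delta/4$, so that
\begin{align}
G_\varphi=-\frac{r\eta-r^2+\eta'^2}{4R\eta'\eta}\,\Theta .
\end{align}

{\bf The Full Tidal Tensor} \qquad Let $B$ be the retarded solution of $\cD B=4\varphi/\eta^2$, and define $N_{ij}$ and $W$ by
\begin{align}
\label{Split}
K_{ij}=\partial_i\partial_jB+\frac{4\varphi}{\eta^2}\delta_{ij}+N_{ij},\qquad W\equiv\nabla^2B-q+\frac{12\varphi}{\eta^2}.
\end{align}
We have $4\nabla^2\varphi=-3\dot\Delta-2q$ and $\cD(4\varphi/\eta^2)=(2\Delta/\eta-\dot\Delta)/\eta^2$. These identities and the Raychaudhuri equation give
\begin{gather}
(\cD-\nabla^2)\frac{4\varphi}{\eta^2}+\partial_\eta\!\left(\frac q\eta-\frac{2\Delta}{\eta^2}\right)=\frac{\partial_\eta(\eta q)}{\eta^2}+\frac{6\Delta}{\eta^3}=-\frac{8\pi\GN\cS}{\eta},\\
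\label{Weq}
\cD W=-\frac{\partial_\eta^2(\eta q)}{\eta}-\frac{6\dot\Delta}{\eta^2}+\frac{6\Delta}{\eta^3}=\frac{8\pi\GN}{\eta}\partial_\eta(\eta\cS).
\end{gather}
Eq.~\eqref{Keq} therefore becomes
\begin{align}
\label{Neq}
(\cD-\nabla^2)N_{ij}=\partial_i\partial_jW+\frac{8\pi\GN\cS}{\eta}\delta_{ij}+16\pi\GN\left(\dot{\bar T}_{ij}-2\partial_{(i}T_{j)0}\right).
\end{align}
The fluid has dropped out. Eq.~\eqref{Weq} is an ordinary differential equation in time, so $W$ vanishes off the {\it trail} of the source, by which we mean the set of positions it has visited. Thus $N_{ij}$ is a wave that leaves the trail at the speed of light.

The first two terms of $K_{ij}$ in eq.~\eqref{Split} contribute to the tidal tensor as
\begin{align}
\cE^{\rm ac}_{ij}=\partial_i\partial_j\Phi+\left(\frac{\Delta}{2\eta^2}+\frac{2\varphi}{\eta^3}\right)\delta_{ij},\qquad \Phi\equiv-\frac{\partial_\eta(\eta B)}{2\eta}.
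\end{align}
Direct substitution verifies
\begin{align}
G_B=-\frac{(\eta-\eta'-r)^2(\eta+2\eta'-r)}{6R\eta'\eta^2}\Theta,\qquad
G_\Phi=\frac{2(\eta^3-\eta'^3)-3r(\eta^2+\eta'^2)+r^3}{12R\eta'\eta^3}\Theta .
\end{align}
On the acoustic cone, the coefficient of $\Theta$ in $G_\Phi$ vanishes and its $R$ derivative is $-\sqrt3/(2R\eta^2)$. For $R>0$ this implies
\begin{align}
\partial_i\partial_jG_\Phi=\frac{3\wh R_i\wh R_j}{2R\eta^2}\delta+\left(\frac{\sqrt3\,\delta_{ij}}{2\eta'\eta^3}-\frac{\eta^3-\eta'^3}{6\eta'\eta^3R^3}(\delta_{ij}-3\wh R_i\wh R_j)\right)\Theta .
\end{align}
Collecting terms, we find that off the trail
\begin{align}
\label{Full}
\cE^{\rm ac}_{ij}=C_{ij}+\frac{\Delta}{\eta^2}\delta_{ij},
\end{align}
where $C_{ij}$ is precisely eq.~\eqref{Weyl}. The second term is the Ricci curvature of the sound wave, and it is of the same order as the first. The $\delta$-function, or direct, parts of the fields are
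\begin{align}
\label{Direct}
\left(\Delta,\;U_i,\;\cE^{\rm ac}_{ij}\right)^{\rm direct}=4\GN\int\dd\eta'\dd^3\vec x'\,\frac{\cS\,\delta[\eta-\eta'-r]}{R}\left(1,\;\frac{\sqrt3}{4}\wh R_i,\;\frac{\delta_{ij}+3\wh R_i\wh R_j}{2\eta^2}\right).
\end{align}
Particles and strings have $\cS\geq0$. Their direct tidal tensor is therefore positive semi-definite everywhere.

{\bf Regular Events} \qquad To isolate the Cherenkov front, we must know where the rest of the solution is smooth. We use the standard theorems on wave front sets (\cite{Hor}, Chapters 8 and 26). A stress tensor carried by a piecewise smooth worldline or worldsheet is singular only in covector directions that annihilate the tangent space of one of its smooth pieces, edges or corners. By eq.~\eqref{Weq}, $W$ can add only covectors with zero time component, and these are not null. Off the trail, a singularity of $N_{ij}$ must lie on a light ray that meets a null singular covector of the right hand side of eq.~\eqref{Neq}.

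A timelike tangent space has no null annihilator. The only such rays are thus those leaving a cusp or a kink along its velocity, those leaving a collision of two kinks, and those leaving the initial slice. We call an event {\it regular} if it lies off the trail, off these light rays, and off the singularities launched from the initial slice by the switch-on or by the initial data. Near a regular event, $\cE_{ij}-\cE^{\rm ac}_{ij}$ is smooth, and so is the source-free part of $\Delta$. All statements below concern regular events.

{\bf Polarization of the Front} \qquad Let the source occupy the points $Z^\mu[\zeta]$, with $\zeta$ one or two dimensional, and fix the observer at $\vec x$. Sound from $Z^\mu[\zeta]$ reaches her at the time
\begin{align}
t[\zeta]\equiv Z^0[\zeta]+\sqrt3\,\big|\vec x-\vec Z[\zeta]\big| .
\end{align}
Each entry of eq.~\eqref{Direct} has the form $\int\dd\zeta\,F\,\delta[\eta-t]$. The tails have $\Theta$ in place of $\delta$, and are one time derivative smoother. By appendix \ref{App}, the signal can be singular only when $\eta$ is a stationary value of $t$, a stationary value of $t$ along a kink, or the value of $t$ at a collision of kinks.

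At such an emission point we write $\eta_r\equiv Z^0$, $\wh u\equiv\wh R$ and $\tau\equiv\eta-t$. Because $t$ is stationary, the gradient of its value with respect to $\vec x$ is $\sqrt3\,\wh u$. So $\wh u$ is normal to the front, and $\tau=\sqrt3\,\ell$ at a small distance $\ell$ behind it. The leading singularities in eq.~\eqref{Direct} then obey
\begin{align}
\label{Pol}
\cE_{ij}\simeq\frac{\Delta}{2\eta^2}\left(\delta_{ij}+3\wh u_i\wh u_j\right),\qquad \vec U\simeq\frac{\sqrt3}{4}\Delta\,\wh u .
\end{align}
It remains to compute $\Delta$. Its singular part is unaffected by the residual freedom of synchronous gauge, which shifts $\Delta$ by a function of $\vec x$ times $\eta^{-2}$. If several emission points arrive together, their contributions add.

\section{Primordial Black Holes of Any Speed}
\label{Holes}

Model the black hole as a point mass $m$ on a geodesic $\vec X[\eta]$. Its velocity is $\vec v=\vec p_0/\sqrt{p_0^2+a^2}$ with $\vec p_0$ constant. Writing $\gamma\equiv(1-v^2)^{-1/2}$, we have
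\begin{align}
\dot{\vec v}=-\frac{1-v^2}{\eta}\vec v,\qquad \cS=\frac{m\gamma(1+v^2)}{a}\delta^{(3)}[\vec x-\vec X].
\end{align}

{\bf Absence of Caustics} \qquad Take $\zeta=\eta'$. Then
\begin{align}
\frac{\dd t}{\dd\eta'}=1-\sqrt3\,\wh R\cdot\vec v,\qquad
\frac{\dd^2t}{\dd\eta'^2}=\sqrt3\,\frac{v^2-(\wh R\cdot\vec v)^2}{R}+\sqrt3\,\frac{1-v^2}{\eta'}\wh R\cdot\vec v .
\end{align}
A stationary point has $\wh u\cdot\vec v=1/\sqrt3$, which requires $v^2\geq1/3$. On its front $\sqrt3R=\eta-\eta_r$, and the second derivative equals
\begin{align}
\label{Q}
Q\equiv\frac{3v^2-1}{\eta-\eta_r}+\frac{1-v^2}{\eta_r}>0 ,
\end{align}
with $v$ evaluated at $\eta_r$. Every stationary point is therefore a nondegenerate minimum. There is at most one, since two minima would enclose a maximum. It follows that no observer off the trail sees more than two retarded positions. By the implicit function theorem, the minimum value of $t$ is a smooth function of $\vec x$, and its gradient does not vanish. Off the trail, the front is thus a smooth surface that never focuses or crosses itself.

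{\bf Tidal Forces Near the Front} \qquad Eq.~\eqref{A1} now gives
\begin{align}
\label{BH}
\Delta=\frac{4\sqrt6\,\GN m\,\gamma(1+v^2)}{a[\eta_r]\,(\eta-\eta_r)}\,\frac{\Theta[\tau]}{\sqrt{Q\tau}}+\mathcal O\big[|\tau|^{1/2}\big]+\text{smooth},
\end{align}
and the tidal tensor follows from eq.~\eqref{Pol}. This holds for every $p_0$, including at times after the hole has become subsonic.

As a check, let $v\to1$ and let $x_\parallel$ be the coordinate along $\vec p_0$. Then $\gamma\to p_0/a[\eta_r]$, $\eta_r\to(3x_\parallel-\eta)/2$, and the traceless part of eq.~\eqref{Pol} becomes
\begin{align}
-\frac{16\sqrt2\,\GN mp_0\,(\delta_{ij}-3\wh u_i\wh u_j)}{3^{1/4}a[\eta]^2(3x_\parallel-\eta)^2\sqrt{(\eta-x_\parallel)\ell}},
\end{align}
which is eq.~(43) of \cite{CL21}.

The second term of $Q$ comes from the Hubble deceleration of the hole, and it has two consequences that this limit misses. First, it dominates once $\eta/\eta_r\gg\gamma^2$. The coefficient of $\tau^{-1/2}$ in $\Delta$ then decays as $1/\eta$ rather than $1/\sqrt\eta$. Second, it keeps the coefficient finite at the sonic point $a[\eta_r]=\sqrt2p_0$, where $Q=2/(3\eta_r)$. For uniform motion the coefficient would diverge there. The cone instead detaches from the hole, and continues ahead of it with a smooth cap.

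\section{Arbitrary Cosmic Strings}
\label{Strings}

Let $Z^\mu[\zeta^+,\zeta^-]$ be a Nambu-Goto worldsheet of tension $\mu$ in null coordinates, so that
\begin{align}
\partial_\pm Z^\mu=\alpha_\pm(1,\wh e_\pm),\qquad\alpha_\pm>0 .
\end{align}
We take it to be continuous, and smooth except on finitely many kinks $\zeta^\pm=\text{const}$. Each bounded region of spacetime is assumed to contain a bounded portion of it. The transverse velocity is $\vec V=(\wh e_++\wh e_-)/2$, so $\wh e_+\cdot\wh e_-=2V^2-1$. A cusp is a point with $\wh e_+=\wh e_-$; the functions $Z^\mu$ are smooth there. The equation of motion $\partial_+\partial_-Z^\mu+\Gamma^\mu_{\nu\lambda}\partial_+Z^\nu\partial_-Z^\lambda=0$ reads
\begin{align}
\label{EOM}
\partial_+\partial_-Z^\mu=-\frac{2\alpha_+\alpha_-}{Z^0}\,(V^2,\vec V).
\end{align}
The stress tensor is $T^{\mu\nu}=2\mu a^{-4}\int\dd^2\zeta\,\partial_+Z^{(\mu}\partial_-Z^{\nu)}\delta^{(4)}[x-Z]$, whence $\cS=4\mu\int\dd^2\zeta\,\alpha_+\alpha_-V^2\delta^{(4)}[x-Z]$. Therefore
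\begin{align}
\label{StringDirect}
\Delta^{\rm direct}=\int\dd^2\zeta\,F\,\delta[\eta-t],\qquad F=\frac{16\GN\mu\,\alpha_+\alpha_-V^2}{R}.
\end{align}

{\bf Emission Points} \qquad The first derivatives of the arrival time are
\begin{align}
\partial_\pm t=\alpha_\pm\kappa_\pm,\qquad\kappa_\pm\equiv1-\sqrt3\,\wh R\cdot\wh e_\pm .
\end{align}
Both vanish when $\wh u\cdot\wh e_+=\wh u\cdot\wh e_-=1/\sqrt3$. This forces $\wh u\cdot\vec V=1/\sqrt3$, and so $V^2\geq1/3$. Conversely, every point with $1/3<V^2<1$ emits along exactly two rays,
\begin{align}
\wh u=\frac{\vec V}{\sqrt3\,V^2}\pm\sqrt{1-\frac1{3V^2}}\;\frac{\wh e_+\times\wh e_-}{|\wh e_+\times\wh e_-|}.
\end{align}
Define the bending of the two movers by $\vec k_\pm\equiv\alpha_\pm^{-1}\partial_\pm\wh e_\pm$. At a stationary point, using eq.~\eqref{EOM} for the mixed derivative,
\begin{align}
\partial_\pm^2t&=\sqrt3\,\alpha_\pm^2\left(\frac{1-(\wh u\cdot\wh e_\pm)^2}{R}-\wh u\cdot\vec k_\pm\right),\\
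\partial_+\partial_-t&=\alpha_+\alpha_-\left(\sqrt3\,\frac{\wh e_+\cdot\wh e_--\frac13}{R}+\frac{2(1-V^2)}{\eta_r}\right).
\end{align}
The Hessian is thus $\partial_A\partial_Bt=\sqrt3\,\alpha_A\alpha_BM_{AB}/R$ (no sum), where
\begin{align}
\label{M}
M_{\pm\pm}=\frac23-R\,\wh u\cdot\vec k_\pm,\qquad M_{+-}=2V^2-\frac43+\frac{2(1-V^2)R}{\sqrt3\,\eta_r}.
\end{align}

{\bf Tidal Forces Near the Front} \qquad Suppose $\det M\neq0$. We insert eqs.~\eqref{StringDirect} and \eqref{M} into eqs.~\eqref{A2} and \eqref{A3}. The factors $\alpha_\pm$ cancel, leaving
\begin{align}
\label{Main}
\Delta=\frac{32\GN\mu V^2}{\sqrt{3|\det M|}}\times
\begin{cases}
\pi\Theta[\tau] & M\text{ positive definite}\\
-\ln|\tau| & \det M<0\\
\pi\Theta[-\tau] & M\text{ negative definite}
\end{cases}
\quad+\text{continuous}.
\end{align}
The tidal tensor is again given by eq.~\eqref{Pol}, up to continuous terms. We have made no expansion in the speed, the size of the string, the distance to the observer or the Hubble rate.

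The three cases occur in a fixed order along a ray. Write $M=M_0+RM_1$. For $1/3<V^2<1$ the matrix $M_0$ is positive definite, because its diagonal entries are $2/3$ and $\det M_0=4(1-V^2)(V^2-\frac13)$. The eigenvalues of $M_0^{-1/2}MM_0^{-1/2}$ are $1+R\lambda_{1,2}$ for constants $\lambda_{1,2}$, and each changes sign at most once. Every such front therefore starts as an upward step. It becomes a logarithmic spike beyond its first focal point, if there is one, and a downward step beyond its second. At a focal point of fold type, the signal grows as $|\tau|^{-1/6}$ by eq.~\eqref{A4}.

{\bf Straight Strings} \qquad For a straight string along $\wh n$, we have $\wh e_\pm=\vec V\pm\sqrt{1-V^2}\,\wh n$ and $\dot{\vec V}=-2(1-V^2)\vec V/\eta$. Since $\wh u\cdot\wh n=0$, this gives $\wh u\cdot\vec k_\pm=-2(1-V^2)/(\sqrt3\eta_r)$. The matrix $M$ is positive definite at every $R>0$, and with $\gamma\equiv(1-V^2)^{-1/2}$ the height of the step is
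\begin{align}
\label{Straight}
\frac{16\pi\GN\mu\,\gamma V^2}{\sqrt{3V^2-1+2(1-V^2)(\eta-\eta_r)/\eta_r}} .
\end{align}
As $V\to1$, we have $\gamma\to p_0/a[\eta_r]^2$ for a constant $p_0$, and $\eta_r\to(3x_\parallel-\eta)/2$. The traceless part of eq.~\eqref{Pol} then jumps by
\begin{align}
-\frac{16\sqrt2\,\pi\GN\mu p_0}{a[\eta]^2(3x_\parallel-\eta)^2}\,(\delta_{ij}-3\wh u_i\wh u_j),
\end{align}
in agreement with \cite{CL21}. The finiteness of the force found there is thus special to strings whose fronts do not focus.

{\bf Cusps} \qquad At a cusp $V=1$, and the two stationarity conditions coincide. The cusp emits along the whole cone
\begin{align}
\wh u=\frac{\vec V}{\sqrt3}+\sqrt{\frac23}\,\wh\rho,\qquad\wh\rho\cdot\vec V=0,
\end{align}
at about $54.7^\circ$ to its gravitational wave beam. Eq.~\eqref{M} gives
\begin{align}
\label{Cusp}
\det M=R^2(\wh u\cdot\vec k_+)(\wh u\cdot\vec k_-)-\frac23R\,\wh u\cdot(\vec k_++\vec k_-).
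\end{align}
Both $\vec k_\pm$ are orthogonal to $\vec V$. If neither vanishes, eq.~\eqref{Cusp} is a trigonometric polynomial of degree exactly two in the azimuth of $\wh\rho$. At each $R>0$ it therefore vanishes in at most four directions, which are focal points.

In all other directions, eq.~\eqref{Main} applies with a finite coefficient. By the implicit function theorem, both the front and the coefficient vary smoothly as the emission point passes through the cusp. {\it A cusp produces the same step or logarithm as the points around it, and no burst.} The factor $\gamma$ in eq.~\eqref{Straight} might have suggested otherwise. It arises because $\det M\to0$ as $V\to1$ on a straight string, and the bending $\vec k_\pm$ removes this degeneracy.

{\bf Kinks} \qquad Let $\mathsf J_\pm[f]$ denote the value of $f$ just above $\zeta^\pm=0$ minus its value just below. A kink at $\zeta^+=0$ travels with velocity $\wh e_-$, and $t$ is stationary along it when $\kappa_-=0$. Suppose that $M_{--}\neq0$ there, and that $\kappa_+\neq0$ on both sides. With $s\equiv\text{sgn}[M_{--}]$, eq.~\eqref{A6} gives
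\begin{align}
\label{Kink}
\Delta=\frac{32\sqrt2\,\GN\mu}{3^{1/4}\sqrt{R|M_{--}|}}\;\mathsf J_+\!\left[\frac{V^2}{\kappa_+}\right]s\sqrt{|\tau|}\,\Theta[s\tau]+C^1,
\end{align}
where $C^1$ stands for continuously differentiable terms. A kink therefore carries its own Cherenkov cone, on which the force is continuous but has infinite slope.

When two kinks meet at $\zeta^+=\zeta^-=0$, they emit a spherical front. In the directions where none of the four values of $\kappa_\pm$ vanishes, eq.~\eqref{A7} gives a ramp,
\begin{align}
\label{Collision}
\Delta=\frac{16\GN\mu}{R}\;\mathsf J_+\mathsf J_-\!\left[\frac{V^2}{\kappa_+\kappa_-}\right]\tau\,\Theta[\tau]+C^1 .
\end{align}
Eq.~\eqref{Pol} holds for both signals, up to $C^1$ terms.

{\bf Every Loop Is Supersonic} \qquad In flat spacetime, a loop at rest has mean square speed $1/2$ \cite{VSbook}, which exceeds $1/3$. We now prove a version of this statement that survives the expansion.

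Use the gauge $Z^0=\eta$, $\vec V\cdot\partial_\sigma\vec Z=0$, and set $\epsilon\equiv|\partial_\sigma\vec Z|/\sqrt{1-V^2}$. The equations of motion, which hold weakly across kinks, are \cite{VSbook}
\begin{align}
\label{EOM2}
\dot\epsilon=-\frac{2\epsilon V^2}{\eta},\qquad\partial_\eta\big(a^2\epsilon\vec V\big)=a^2\partial_\sigma\big(\epsilon^{-1}\partial_\sigma\vec Z\big).
\end{align}
The comoving invariant length $L\equiv\oint\epsilon\,\dd\sigma$ never increases. The loop is shorter than the Hubble radius when $L\leq\eta$. Our claim is:

{\it If $L[\eta_1]\leq\eta_1$, then $V^2>1/3$ somewhere on the loop at some time in $[\eta_1,\,\eta_1+1.3\,L[\eta_1]]$.}

To prove it, define
\begin{align}
\langle f\rangle\equiv\frac1L\oint\epsilon f\,\dd\sigma,\qquad\vec Y\equiv\vec Z-\langle\vec Z\rangle,\qquad j\equiv\langle\vec Y\cdot\vec V\rangle,\qquad\vec c\equiv\langle V^2\vec Y\rangle .
\end{align}
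The first of eqs.~\eqref{EOM2} gives $\partial_\eta\langle\vec Z\rangle=\langle\vec V\rangle-2\vec c/\eta$ and $\partial_\eta\ln(a^2L)=2(1-\langle V^2\rangle)/\eta$. Differentiate $a^2Lj=\oint a^2\epsilon\vec V\cdot\vec Y\dd\sigma$, use the second of eqs.~\eqref{EOM2}, and integrate by parts. The result is the exact identity
\begin{align}
\label{Virial}
\frac{\dd j}{\dd\eta}=2\langle V^2\rangle-1-|\langle\vec V\rangle|^2+\frac2\eta\langle\vec V\rangle\cdot\vec c-\frac2\eta\big(1-\langle V^2\rangle\big)j .
\end{align}
As a function of $\int\epsilon\,\dd\sigma$, the vector $\vec Y$ has period $L$, zero mean, and a derivative of length at most one. Wirtinger's inequality then gives $\langle Y^2\rangle\leq L^2/(4\pi^2)$.

Now suppose that $V^2\leq1/3$ on the whole loop during an interval starting at $\eta_1$. By the Cauchy-Schwarz inequality,
\begin{align}
|j|\leq\frac{L}{2\sqrt3\,\pi},\qquad|\vec c|=\left|\left\langle\big(V^2-\tfrac16\big)\vec Y\right\rangle\right|\leq\frac{L}{12\pi}.
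\end{align}
The two terms of eq.~\eqref{Virial} containing $\langle\vec V\rangle$ sum to at most $|\vec c|^2/\eta^2$. Since $L\leq\eta$ throughout the interval,
\begin{align}
\frac{\dd j}{\dd\eta}\leq-\frac13+\frac1{144\pi^2}+\frac1{\sqrt3\,\pi}<-\frac17 .
\end{align}
But $j$ can fall by at most $L[\eta_1]/(\sqrt3\pi)$. The interval is therefore shorter than $7L[\eta_1]/(\sqrt3\pi)<1.3\,L[\eta_1]$, which proves the claim. The hypothesis persists once it holds, so the loop keeps emitting Cherenkov fronts for as long as it moves freely in the radiation era.

{\bf Far Zone of a Small Loop} \qquad Take a smooth loop with its center of mass at rest, and work to leading order in $L/\eta_r$ and $L/R$. Then $\wh e_\pm$ is a function of $\zeta^\pm=\eta\pm\sigma$ alone, with period $L$. The direction $\wh R=\wh u$ is fixed, and $M\simeq-R\,\text{diag}[\wh u\cdot\vec k_+,\wh u\cdot\vec k_-]$. The coefficient in eq.~\eqref{Main} becomes
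\begin{align}
\label{Far}
\frac{32\GN\mu V^2}{R\sqrt{3\,|\wh u\cdot\vec k_+|\,|\wh u\cdot\vec k_-|}} .
\end{align}
Apart from the bending, only the factor $V^2$ distinguishes a cusp from a barely supersonic point, and it does so by a factor of three.

Let $\kappa_\pm$ have $n_\pm$ zeros per period, all simple. Each pair of zeros yields one front per oscillation, and successive zeros of $\kappa_\pm$ have opposite slopes. In each oscillation the observer therefore receives $n_+n_-/4$ upward steps, $n_+n_-/4$ downward steps and $n_+n_-/2$ logarithmic spikes. In particular, {\it half of the fronts are logarithmic}.

These signals are not confined to narrow beams. For Burden's loops \cite{Bur}, $\wh e_+$ and $\wh e_-$ trace great circles. Each $\kappa_\pm$ then has zeros on a band covering a fraction $\sqrt{2/3}$ of the sky. The fronts reach the intersection of the two bands, which covers at least $2\sqrt{2/3}-1\approx63\%$ of it.

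\section{Discussion and Future Directions}
\label{Discussion}

We have obtained the density, velocity and tidal force on the Cherenkov fronts of point masses and Nambu-Goto strings in a radiation dominated universe. A point mass gives $\tau^{-1/2}$. A smooth supersonic piece of string gives a step or a logarithm, whether or not it contains a cusp. Fold caustics give $|\tau|^{-1/6}$, kinks give $|\tau|^{1/2}$, and kink collisions give a ramp.

For a pair of test masses, eqs.~\eqref{Tidal} and \eqref{Pol} imply that the front adds the acceleration
\begin{align}
\label{Accel}
-\frac12H^2\Delta\,|\vec\xi|\left(1+3(\wh\xi\cdot\wh u)^2\right)
\end{align}
along their separation, where $H=1/(a\eta)$ is the Hubble rate. The Weyl tensor alone would give the angular factor $3(\wh\xi\cdot\wh u)^2-1$, which is the origin of the stretching reported in \cite{CL21}. The difference is the attraction of the compressed fluid between the masses, $(4\pi\GN/3)(\delta\rho+3\delta p)=H^2\Delta$. It is of the same order as the Weyl term at every wavelength, so the Riemann tensor of these waves cannot be replaced by their Weyl tensor. Since the direct part of $\Delta$ is never negative, eq.~\eqref{Accel} is a compression for every orientation. It is four times stronger along $\wh u$ than across it.

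Our results are exact for linear perturbations of an inviscid fluid, apart from the far zone statements, which hold at leading order. Viscosity, nonlinear steepening and the finite size of the source will cut off the divergences, and we have not computed these effects. Nor have we classified focal points more degenerate than folds, or the special directions excluded from eqs.~\eqref{Kink} and \eqref{Collision}. The tidal forces carry a factor $H^2$, and we make no claim that they are detectable.

The fluid disturbance is the more likely route to an observable. It would be useful to follow the dissipation of the fronts of eq.~\eqref{Far}, and to compare the heat they deposit with the statistical treatment in \cite{TSV}. One could also allow the sound speed to vary in time, as it does near the QCD crossover, and ask whether the front of a black hole can then focus.

\appendix

\section{Wavefront Integrals}
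\label{App}

In this appendix we find the singular part of
\begin{align}
I[\tau]=\int\dd^n\zeta\,F[\zeta]\,\delta\big[\tau-t[\zeta]\big],\qquad n=1,2 .
\end{align}
The method is the standard reduction to normal forms \cite{AGV}. A partition of unity lets us take $F$ to be supported near a single point $\zeta=0$, and we shift $t$ so that $t[0]=0$. An additional smooth dependence of $F$ on $\tau$ does not affect the leading terms. If $t$ is smooth and $\partial t\neq0$, we may use $t$ as a coordinate, and $I$ is smooth. Otherwise, let $F_0\equiv F[0]$ and let $h$ be the Hessian of $t$ at the origin. We write $\widetilde F$ for $F$ times the Jacobian of a change of coordinates.

\underline{A minimum in one dimension} \qquad The Morse lemma gives $t=y^2/2$, with $\widetilde F[0]=F_0/\sqrt h$. Summing over the roots $y=\pm\sqrt{2\tau}$,
\begin{align}
\label{A1}
I=F_0\sqrt{\frac{2}{h\tau}}\,\Theta[\tau]+\mathcal O\big[|\tau|^{1/2}\big].
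\end{align}

\underline{An extremum in two dimensions} \qquad Here $t=\pm(x^2+y^2)/2$ and $\widetilde F[0]=F_0/\sqrt{\det h}$. In polar coordinates,
\begin{align}
\label{A2}
I=\frac{2\pi F_0}{\sqrt{\det h}}\,\Theta[\pm\tau]+\mathcal O[\tau].
\end{align}

\underline{A saddle} \qquad Now $t=xy$ and $\widetilde F[0]=F_0/\sqrt{|\det h|}$. The part of the hyperbola $xy=\tau$ with $|x|>|y|$ contributes $\int_{|x|>\sqrt{|\tau|}}\widetilde F[x,\tau/x]\,\dd x/|x|$. Replacing $\tau/x$ by $0$ changes this by $\mathcal O[|\tau|^{1/2}]$. What remains is $-\widetilde F[0]\ln|\tau|+\text{const}+\mathcal O[|\tau|^{1/2}]$, with the same constant for both signs of $\tau$. The part with $|y|>|x|$ is treated in the same way, so
\begin{align}
\label{A3}
I=-\frac{2F_0}{\sqrt{|\det h|}}\ln|\tau|+\text{continuous}.
\end{align}

\underline{A fold} \qquad If $h$ has rank one and the third derivative of $t$ along its null direction is nonzero, there are coordinates with $\pm t=x^2+y^3$. Take the upper sign; the lower one follows from $\tau\to-\tau$. Integrating over $x$ and rescaling $y$ by $|\tau|^{1/3}$ gives
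\begin{align}
\label{A4}
I=\frac{\widetilde F[0]}{|\tau|^{1/6}}\int_{-\infty}^{\text{sgn}[\tau]}\frac{\dd y}{\sqrt{\text{sgn}[\tau]-y^3}}+\mathcal O[1].
\end{align}
The integral is finite and positive for both signs of $\tau$.

\underline{Edges and corners} \qquad Let $t$ be continuous, but let $F$ and $\partial_+t$ jump across $\zeta^+=0$, with $\partial_+t\neq0$ on both sides. Extend the data of each side smoothly across the edge and integrate over $\zeta^+$. The side $\zeta^+>0$ gives $F/|\partial_+t|$, evaluated where $t=\tau$, provided that this root has $\zeta^+>0$. For either sign of $\partial_+t$, the result is $(F/\partial_+t)\,\Theta[\tau-t[0,\zeta^-]]$ plus a smooth term. The side $\zeta^+<0$ gives the same expression with the opposite sign. Hence
\begin{align}
\label{A5}
I=\int\dd\zeta^-\,g[\zeta^-,\tau]\,\Theta\big[\tau-t[0,\zeta^-]\big]+\text{smooth},
\end{align}
where $g$ is smooth and equals $\mathsf J_+[F/\partial_+t]$ when $\tau=t[0,\zeta^-]$. If $\partial_-t\neq0$, then $I$ is smooth.

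If instead $\partial_-t=0$ and $\partial_-^2t\neq0$, let $s$ be the sign of $\partial_-^2t$. For $s\tau>0$, the step function in eq.~\eqref{A5} switches on ($s=1$) or off ($s=-1$) over an interval of length $2\sqrt{2|\tau|/|\partial_-^2t|}+\mathcal O[|\tau|^{3/2}]$. Therefore
\begin{align}
\label{A6}
I=2s\,\mathsf J_+\!\left[\frac{F}{\partial_+t}\right]\sqrt{\frac{2|\tau|}{|\partial_-^2t|}}\;\Theta[s\tau]+C^1 .
\end{align}

Finally, suppose the data also jump across $\zeta^-=0$, with $\partial_-t\neq0$ on both sides. Then $g$ is smooth on each side. Differentiating eq.~\eqref{A5} in $\tau$ and repeating the edge argument in $\zeta^-$ shows that $\dd I/\dd\tau$ jumps at $\tau=0$, with
\begin{align}
\label{A7}
I=\mathsf J_+\mathsf J_-\!\left[\frac{F}{\partial_+t\,\partial_-t}\right]\tau\,\Theta[\tau]+C^1 .
\end{align}

\end{document}
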